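\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tA}{\tilde{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the multiplicativity of quantum cat maps\\ on tori of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The propagators of the linear symplectic maps of a torus form a projective representation. We determine when their phases can be chosen so as to give a proper one, in any dimension and for any integral symplectic form. For periodic wavefunctions and Hilbert space $\mathrm{L}^2(\Z/N_1\Z\times\dots\times\Z/N_g\Z)$, this is possible on the group of all quantizable maps if and only if any two of the $N_i$ that are not both odd have $2$-adic valuations differing by at least two. For the theta group of $\Sp(2g,\Z)$ we give a single explicit formula for multiplicative propagators, and we show that the least modulus through which such propagators can factor is $N$, $2N$ or $4N$, according as $N$ is odd, $4\mid N$ or $N\equiv2\bmod4$. For the standard form we also settle the problem for all rational Bloch angles.

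\medskip\noindent
Mathematics Subject Classification: 20C35, 20H05, 11F27, 81Q50
\end{abstract}

\section{Introduction}

Hannay and Berry~\cite{HB80} associated a unitary $N\times N$ matrix $U_N(A)$, the propagator, to each element $A$ of the theta group $\Gamma_\theta\subset\mathrm{SL}(2,\Z)$. Egorov's theorem fixes it only up to a phase, so in general $U_N(AB)$ and $U_N(A)U_N(B)$ are merely proportional. The quantization is called \emph{multiplicative} on a group if the phases can be chosen so that
\begin{equation}\label{mult}
U(AB)=U(A)U(B)
\end{equation}
for all $A$ and $B$ in that group. Kurlberg and Rudnick~\cite{KR00} obtained this property on a congruence subgroup, and used it to construct the Hecke operators of a cat map. Mezzadri~\cite{Mez02} then proved it on the whole of $\Gamma_\theta$, with explicit propagators that depend only on $A$ modulo $4N$.

On a torus of dimension $2g>2$ there are obstructions. With the standard symplectic form, Kelmer~\cite{Kel10} established multiplicativity for odd $N$, and on a congruence subgroup for even $N$. Funar and Pitsch~\cite{FP20} showed that it fails on $\Sp(2g,\Z)$ when $N$ is even and $g$ is large. Moreover, a torus of dimension $2g>2$ carries many inequivalent integral symplectic forms, each with its own group of cat maps.

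In this paper we find all the forms for which the quantization with periodic wavefunctions is multiplicative. The answer depends on the gaps between the powers of $2$ in the elementary divisors. In particular, the analogue of Mezzadri's theorem is false on the four-torus with a form of type $(1,2)$, and true for the types $(1,4)$ and $(1,8)$. For the standard form we extend his explicit formulae to every dimension and replace $4N$ by the optimal modulus. We also classify the rational periodicity conditions, and the groups containing the level two subgroup, for which multiplicativity holds.

The article is organized as follows. Section~\ref{qcm} sets up the quantization and states the results, and section~\ref{hecke} draws a consequence for the Hecke operators. In section~\ref{meta} we translate the problem to the metaplectic group and exhibit the obstruction. Sections~\ref{choice} and~\ref{level} treat the theta group. They are used in section~\ref{general}, which deals with arbitrary symplectic forms. Section~\ref{other} concerns other periodicity conditions and other groups. The standard facts that we need are stated in two appendices.

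\section{The quantum cat maps}\label{qcm}

Let $V=\R^{2g}$, with points $z=(q,p)$, and let $\Lambda=\Z^{2g}$. We write $u_i$ and $v_i$ for the unit vectors in the directions $q_i$ and $p_i$, and $\rme(x)=\exp(2\pi\mathrm{i}x)$. Phase space is the torus $V/\Lambda$ with the symplectic form
\begin{equation}\label{omega}
\omega(z,z')=\sum_{i=1}^gN_i(q_ip_i'-p_iq_i'),\qquad \bN=(N_1,\dots,N_g),
\end{equation}
where the $N_i$ are positive integers. Every nondegenerate integral alternating form has this shape in a suitable basis. Planck's constant has been absorbed in $\omega$. The \emph{standard form} is the case $N_1=\dots=N_g=N$; we then write $\omega=N\omega_1$, and $2\pi\hbar=1/N$.

The Weyl operators act on tempered distributions on $\R^g$ by
\[
[W(q,p)\psi](t)=\rme\Bigl(\sum_iN_ip_i(t_i-q_i/2)\Bigr)\psi(t-q),
\]
and they satisfy
\begin{equation}\label{weyl}
W(z)W(z')=\rme(-\omega(z,z')/2)\,W(z+z').
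\end{equation}
A \emph{periodicity condition} is a map $\chi:\Lambda\to\mathrm{U}(1)$ with $\chi(m+m')=(-1)^{\omega(m,m')}\chi(m)\chi(m')$. These maps are
\[
\chi_\varphi(m)=(-1)^{\sum_iN_iq_ip_i}\,\rme(\varphi\cdot m),\qquad m=(q,p)\in\Lambda,
\]
where $\varphi\in\R^{2g}/\Z^{2g}$ is the vector of Bloch angles. The value $\varphi=0$ describes wavefunctions that are periodic in position and in momentum. The Hilbert space
\[
\HH(\Lambda,\chi)=\{\psi : W(m)\psi=\chi(m)\psi\ \text{ for all }m\in\Lambda\}
\]
has dimension $N_1\cdots N_g$ (see appendix~\ref{appB}).

Let $\Lambda^\#=\{\xi\in V:\omega(\xi,\Lambda)\subset\Z\}$. The observable $f(z)=\sum_{\xi\in\Lambda^\#}\hat f_\xi\,\rme(\omega(z,\xi))$ is quantized by $\Op(f)=\sum\hat f_\xi W(\xi)$. A propagator of a linear symplectic map $A$ of the torus is a unitary operator $U(A)$ on $\HH(\Lambda,\chi)$ with $U(A)^{-1}\Op(f)U(A)=\Op(f\circ A)$ for all $f$. Equivalently,
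\begin{equation}\label{egorov}
U(A)W(\xi)U(A)^{-1}=W(A\xi),\qquad\xi\in\Lambda^\#.
\end{equation}
It exists precisely when $A$ belongs to
\[
\Gamma(\Lambda,\chi)=\{A\in\Sp(V):A\Lambda=\Lambda,\ \chi\circ A=\chi\},
\]
and it is unique up to a phase. We abbreviate $\Gamma(\Lambda,\chi_0)$ to $\Gamma_\bN$. Our main result is the following.

\begin{theorem}\label{th1}
Write $N_i=2^{k_i}n_i$ with $n_i$ odd, and let $\varphi=0$. The quantization is multiplicative on $\Gamma_\bN$ if and only if
\begin{equation}\label{gap}
\text{for all }i\ne j,\quad\text{either}\quad|k_i-k_j|\ge2\quad\text{or}\quad k_i=k_j=0.
\end{equation}
\end{theorem}

For $g=1$ the condition is empty. The maps that can be quantized with $\varphi=0$ for all the multiples $N\omega$ at once are those of $\Gamma_\bN$, so this group plays the role of the theta group for $\omega$. By lemma~\ref{crit} below, \eqref{gap} also decides multiplicativity on $\Gamma_\bN$ for each of these multiples.

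For the standard form, $\Gamma_\bN$ is $\Sp(2g,\Z)$ if $N$ is even. If $N$ is odd it is the theta group $\Gamma_\theta$, the stabilizer of $\kappa_0(q,p)=q\cdot p\bmod2$. This consists of the matrices
\[
A=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Sp(2g,\Z)
\]
such that $ab^T$ and $cd^T$ have even diagonals. We identify $\HH(\Lambda,\chi_0)$ with the space $\HH_N$ of functions $\Phi$ on $(\Z/N\Z)^g$.

Call a pair $(t,x)\in\R^g\times\R^g$ \emph{admissible} for $A$ if $t-ax\in b\R^g$, that is, if $A(x,p')=(t,p)$ for some momenta $p'$ and $p$. Its action is
\[
S_A(t,x)=\tfrac12(p\cdot t-p'\cdot x).
\]
For $A\in\Gamma_\theta$ and $Q,Q'\in\Z^g$ we introduce the Gauss sum
\begin{equation}\label{gauss}
G_N(Q,Q')=\sum_m\rme\Bigl(\frac1N\,S_A(Q,Q'+Nm)\Bigr),
\end{equation}
where $m$ runs over the finitely many classes of $\Z^g/b^T\Z^g$ for which $(Q,Q'+Nm)$ is admissible.

\begin{theorem}\label{th2}
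Let $g$ and $N$ be positive integers, $\omega=N\omega_1$ and $\varphi=0$.
\begin{enumerate}
\item[(i)] For every $A\in\Gamma_\theta$ we have $G_1(0,0)\ne0$. With $r=\operatorname{rank}b$, the operators
\begin{equation}\label{formula}
[U_N(A)\Phi](Q)=\frac{1}{N^{r/2}\,G_1(0,0)}\sum_{Q'\bmod N}G_N(Q,Q')\,\Phi(Q')
\end{equation}
are propagators and form a proper representation of $\Gamma_\theta$.
\item[(ii)] There exist multiplicative propagators on $\Gamma_\theta$ that depend only on $A$ modulo $M$ if and only if $M$ is a multiple of
\[
M(N)=\begin{cases}N&\text{if $N$ is odd,}\\2N&\text{if $N\equiv0\bmod4$,}\\4N&\text{if $N\equiv2\bmod4$.}\end{cases}
\]
One may take~\eqref{formula} when $N$ is even, and~\eqref{formula} times a character when $N$ is odd. The only scalar operators among these propagators are $\pm1$ if $N\equiv2\bmod4$, and $1$ otherwise.
\end{enumerate}
\end{theorem}

When $g=1$, formula~\eqref{formula} assigns the discrete Fourier transform to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and multiplication by $\rme(Q^2/N)$ to $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. These matrices generate $\Gamma_\theta$, so~\eqref{formula} then coincides with the representation of~\cite{Mez02}, whose five cases it unites.

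The next two theorems describe what happens when the periodicity condition or the group is changed. We denote by $\Gamma(M)$ the group of matrices in $\Sp(2g,\Z)$ that are congruent to $1$ modulo $M$. A \emph{quadratic form} will mean a map $\kappa:\Lambda\to\{0,1\}$ with
\[
\kappa(m+m')\equiv\kappa(m)+\kappa(m')+\omega_1(m,m')\bmod2,
\]
and $\Gamma_\kappa$ is its stabilizer in $\Sp(2g,\Z)$.

\begin{theorem}\label{th3}
Let $\omega=N\omega_1$. If $N$ is odd, the quantization is multiplicative on $\Gamma(\Lambda,\chi_\varphi)$ for every $\varphi$. If $N$ is even and $\varphi$ has finite order $D$, it is multiplicative on $\Gamma(\Lambda,\chi_\varphi)$ if and only if either $g=1$, or $g=2$ and $4\mid D$.
\end{theorem}

\begin{theorem}\label{th4}
Let $\omega=N\omega_1$ with $N$ even, let $\varphi=0$, and let $\Gamma$ be a group with $\Gamma(2)\subset\Gamma\subset\Sp(2g,\Z)$. The quantization is multiplicative on $\Gamma$ if and only if $\Gamma\subset\Gamma_\kappa$ for some quadratic form $\kappa$.
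\end{theorem}

We do not classify the cases in which the $N_i$ are unequal and $\varphi\ne0$, nor those in which $N$ is even and $\varphi$ is irrational.

Some parts of these statements are known. That the propagators form a representation of a metaplectic group goes back to Weil~\cite{Wei64}. The character by which we divide in section~\ref{choice} is the classical theta multiplier~\cite{Igu72,LV80}, so the bare existence of multiplicative phases on $\Gamma_\kappa$ follows from classical theory. The modulus $N$ for odd $N$ is known~\cite{Kel10}, as is the failure for the standard form with $N$ even and $g$ large~\cite{FP20}. For $g=1$ and $4\mid N$, the sufficiency of the modulus $2N$ can be read off from the Jacobi symbol at the end of section~3 of~\cite{Mez02}. In the language of modular forms, theorem~\ref{th1} with $N_i=2d_i$ and lemma~\ref{crit} say that the paramodular group of type $d_1\mid d_2\mid\dots\mid d_g$ has a multiplier system of weight $1/2$ if and only if $4d_i\mid d_{i+1}$ for all $i<g$. For $g=2$ the characters of these groups were determined in~\cite{GH98} and forms of half-integral weight were constructed in~\cite{GN98}, and we claim no novelty for this reformulation in degree two. Galindo~\cite{Gal26} recently solved a different splitting problem for arbitrary $\bN$, that of the projective Clifford group over the finite symplectic group, in which the phases play no part. To our knowledge the criterion~\eqref{gap} in general, theorem~\ref{th2}(ii) for even $N$ and general $g$, and the classifications for even $N$ in theorems~\ref{th3} and~\ref{th4} are new.

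\section{The Hecke operators}\label{hecke}

The Hecke operators of $U_N(A)$ are propagators of matrices that commute with $A$ modulo a suitable integer. In~\cite{KR00} this integer is $2N$, at the price of a congruence condition on the matrices. In~\cite{Mez02} the condition is removed and the integer becomes $4N$. Theorem~\ref{th2} shows exactly when the larger modulus is needed.

\begin{corollary}\label{cor}
Let $g\ge1$, and let $A,B\in\Gamma_\theta$ satisfy $AB\equiv BA\bmod2N$. If $N\not\equiv2\bmod4$, their propagators commute. If $N\equiv2\bmod4$, they commute or anticommute. Both possibilities then occur, and the first holds whenever $AB\equiv BA\bmod4N$.
\end{corollary}

\begin{proof}
The commutator of the two propagators does not depend on their phases, so we may use the propagators of theorem~\ref{th2}(ii). It is then the propagator of $ABA^{-1}B^{-1}\in\Gamma(2N)$, which is a scalar by lemma~\ref{scalar}. Everything now follows from theorem~\ref{th2}(ii), except for the existence of an anticommuting pair. Such a pair is given in section~\ref{lower}.
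\end{proof}

\section{Relations and multiplicativity}\label{meta}

Let $\Mp(V)$ be the metaplectic group, $\epsilon$ the nontrivial element of the kernel of $\Mp(V)\to\Sp(V)$, and $\mu$ the metaplectic representation (see appendix~\ref{appA}). A tilde denotes a lift of an element, or the preimage of a subgroup. A \emph{genuine character} of $\tilde\Gamma$ is a homomorphism $\nu:\tilde\Gamma\to\C^*$ with $\nu(\epsilon)=-1$. We say that $\Gamma$ is \emph{split} if such a character exists. This property passes to subgroups, and it is unaffected when $\omega$ is multiplied by a positive number.

\begin{lemma}\label{crit}
Let $L\subset V$ be any lattice on which $\omega$ is integral, $\chi$ a periodicity condition on $L$, and $\Gamma\subset\Gamma(L,\chi)$. The quantization on $\HH(L,\chi)$ is multiplicative on $\Gamma$ if and only if $\Gamma$ is split.
\end{lemma}

\begin{proof}
For $A\in\Gamma$ the operator $\mu(\tA)$ preserves $\HH=\HH(L,\chi)$ and satisfies~\eqref{egorov}. Its restriction is therefore a scalar multiple of a propagator. If the propagators $U(A)$ are multiplicative, the scalars defined by $\mu(\tA)|_\HH=\nu(\tA)U(A)$ form a genuine character. Conversely, if $\nu$ is a genuine character, then $\nu^{-1}\mu|_\HH$ is a representation of $\Gamma$. Dividing it by the $(\dim\HH)$th root of the modulus of its determinant makes it unitary.
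\end{proof}

The obstruction in theorems~\ref{th1} and~\ref{th3} comes from two familiar relations, one in $\mathrm{SL}(2)$ and one between root subgroups of $\Sp(4)$.

\begin{lemma}\label{obstr}
Let $u,v,w,w'\in\Lambda$, and suppose that $n=\omega(u,v)$ is even and positive. Assume that
\begin{enumerate}
\item[(a)] each $y\in\{u,v,w,w'\}$ satisfies $\chi(y)=1$ and $\omega(y,\Lambda)\subset n\Z$;
\item[(b)] $w$ and $w'$ are orthogonal to $u$ and $v$;
\item[(c)] the integer $s=\omega(w,w')/n$ is not divisible by $4$.
\end{enumerate}
Then $\Gamma(\Lambda,\chi)$ is not split.
\end{lemma}

\begin{proof}
For $x,y\in V$ define an element of the Lie algebra of $\Sp(V)$ by
\[
X_{x,y}z=\frac{\omega(z,x)y+\omega(z,y)x}{n}.
\]
Consider the exponentials in $\Mp(V)$
\[
\tau_u=\exp(X_{u,u}/2),\quad\tau_v=\exp(X_{v,v}/2),\quad E=\exp X_{u,w},\quad E'=\exp X_{u,w'}.
\]
The four generators have square zero. By (a), each of these elements and of their inverses therefore sends $z\in\Lambda$ to $z+y$, where $y$ is an integral combination of $u,v,w,w'$. For such a $y$ we have $\chi(y)=1$, and $\omega(z,y)$ is even. Hence all four elements lie in $\tilde\Gamma(\Lambda,\chi)$. Suppose that $\nu$ is a genuine character of this group.

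The product $J=\tau_u\tau_v\tau_u$ sends $u$ to $v$ and $v$ to $-u$, and it fixes the orthogonal complement of their span. By (A2) we have $J^4=\epsilon$. Also $J\tau_uJ^{-1}=\tau_v$, so that $\nu(\tau_v)=\nu(\tau_u)$ and
\begin{equation}\label{twelve}
\nu(\tau_u)^{12}=\nu(J)^4=-1.
\end{equation}

On the other hand, (b) gives $X_{u,w}X_{u,w'}z=\omega(w',w)\,\omega(z,u)u/n^2$. Thus $[X_{u,w},X_{u,w'}]=-sX_{u,u}$, and this commutes with both $X_{u,w}$ and $X_{u,w'}$. The Baker--Campbell--Hausdorff formula yields $EE'E^{-1}E'^{-1}=\tau_u^{-2s}$, whence $\nu(\tau_u)^{2s}=1$. By (c), $2s$ divides an odd multiple of $12$. This contradicts~\eqref{twelve}.
\end{proof}

\section{The choice of propagators}\label{choice}

In this section and the next $\omega=N\omega_1$, and we write $\mu_N$ for $\mu$. It will be important in section~\ref{general} to allow an arbitrary quadratic form $\kappa$.

The function $(-1)^{N\kappa}$ is a periodicity condition, and it is invariant under $\Gamma_\kappa$. Let $\HH_{N,\kappa}$ be the corresponding Hilbert space; it equals $\HH_N$ if $N$ is even or $\kappa=\kappa_0$. The space $\HH_{1,\kappa}$ is a line, so $\mu_1$ acts on it by a genuine character $\nu_\kappa$ of $\tilde\Gamma_\kappa$. Consequently
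\begin{equation}\label{defU}
U_{N,\kappa}(A)=\nu_\kappa(\tA)^{-1}\mu_N(\tA)|_{\HH_{N,\kappa}}
\end{equation}
is a representation of $\Gamma_\kappa$ that satisfies~\eqref{egorov}. We shall see in lemma~\ref{kernel} that it is unitary. To prove theorem~\ref{th2}(i) it remains to show that $U_{N,\kappa_0}$ is given by~\eqref{formula}.

Fix $A\in\Gamma_\theta$. We first check that the action and the sum~\eqref{gauss} are well defined. Two choices of $(p',p)$ for the same admissible pair $(t,x)$ differ by $(y',y)$ with $A(0,y')=(0,y)$. Since $A$ is symplectic, $x\cdot y'=t\cdot y$, and so both choices give the same value of $S_A$. Next, we have $A(b^Tk,-a^Tk)=(0,-k)$ for every $k\in\R^g$. Adding this relation to $A(x,p')=(t,p)$ and using $bp'=t-ax$, we obtain
\begin{equation}\label{shift}
S_A(t,x+b^Tk)=S_A(t,x)-k\cdot(t-ax)+\tfrac12\,k\cdot ab^Tk.
\end{equation}
For $k\in\Z^g$ the last term is an integer, because $ab^T$ is symmetric with even diagonal. Hence the terms of~\eqref{gauss} depend only on $m$ modulo $b^T\Z^g$. Finally, the difference $y$ of two admissible values of $m$ satisfies $A(y,p')=(0,p)$ for some $p',p$, which gives $y=-b^Tp$. As $b^T\Z^g$ has finite index in $\Z^g\cap b^T\R^g$, the sum is finite.

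Let $\mathrm{d}y$ be the Lebesgue measure on $b\R^g$ for which $\Z^g\cap b\R^g$ has covolume one, and let $\delta_x$ be the Dirac mass at $x$. By (A3), for every Schwartz function $h$,
\begin{equation}\label{ker}
\langle\mu_N(\tA)\delta_x,h\rangle=C(\tA)\,N^{r/2}\int_{b\R^g}\rme\bigl(NS_A(ax+y,x)\bigr)\,h(ax+y)\,\mathrm{d}y,
\end{equation}
where $C(\tA)$ does not depend on $N$.

The function on $(\Z/N\Z)^g$ that equals $1$ at $Q'$ and $0$ elsewhere corresponds to the distribution $\psi_{Q'}=\sum_{m\in\Z^g}\delta_{Q'/N+m}$. We sum~\eqref{ker} over $x\in Q'/N+\Z^g$. The series converges absolutely, since the left-hand side of~\eqref{ker} is a Schwartz function of $x$. Write
\[
x=x_0+b^Tk,\qquad x_0=Q'/N+m,
\]
where $m$ runs over representatives of $\Z^g/b^T\Z^g$ and $k$ over $\Z^g/(\Z^g\cap\ker b^T)$. The last group is the dual lattice of $\Z^g\cap b\R^g$. Because $ab^T=ba^T$, the affine space $ax+b\R^g$ does not depend on $k$. By~\eqref{shift} and Poisson summation, the terms with a given $m$ contribute
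\begin{align*}
&C(\tA)N^{r/2}\sum_k\int_{b\R^g}\rme\bigl(NS_A(ax_0+y,x_0)\bigr)\,h(ax_0+y)\,\rme(-Nk\cdot y)\,\mathrm{d}y\\
&\qquad=C(\tA)N^{-r/2}\sum_{y\in N^{-1}(\Z^g\cap b\R^g)}\rme\bigl(NS_A(ax_0+y,x_0)\bigr)\,h(ax_0+y).
\end{align*}
Since $Nax_0\in\Z^g$, the points $ax_0+y$ in this sum are exactly the points $Q/N$, with $Q\in\Z^g$, for which $(Q,Q'+Nm)$ is admissible. Moreover $S_A$ is homogeneous of degree two. Therefore
\[
\mu_N(\tA)\psi_{Q'}=C(\tA)\,N^{-r/2}\sum_{Q\in\Z^g}G_N(Q,Q')\,\delta_{Q/N}.
\]
For $N=1$ this says that $\nu_{\kappa_0}(\tA)=C(\tA)G_1(0,0)$, so $G_1(0,0)\neq0$. The constant $C(\tA)$ cancels in~\eqref{defU}, and~\eqref{formula} follows.

\section{Reduction modulo $M$}\label{level}

For $w\in\Lambda$ and $s\in\R$ let $T_w^sz=z+s\,\omega_1(z,w)w$, and let $\tilde T_w^s$ be the lift of this one-parameter group to $\Mp(V)$. If $s$ is an integer, then $T_w^s\in\Gamma_\kappa$ whenever $s$ is even or $\kappa(w)=1$.

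\begin{lemma}\label{transv}
Let $w$ be primitive, and let $s$ be an integer with $T_w^s\in\Gamma_\kappa$. The eigenvalues of $W(w/N)$ on $\HH_{N,\kappa}$ are the numbers $\rme(x/N)$ with $x\in\Z+N\kappa(w)/2$. On the eigenspace of $\rme(x/N)$,
\begin{equation}\label{eigen}
U_{N,\kappa}(T_w^s)=\rme\Bigl(\frac{sx^2}{2N}-\frac{s\kappa(w)}8\Bigr).
\end{equation}
In particular, if $N$ is even,
\begin{equation}\label{half}
U_{N,\kappa}(T_w^N)=\rme(-N\kappa(w)/8)\,W(w/2).
\end{equation}
\end{lemma}

\begin{proof}
Choose $B\in\Sp(2g,\Z)$ with $Bv_1=w$. Conjugation by $\mu_N(\tilde B)$ and $\mu_1(\tilde B)$ replaces $w$ by $v_1$ and $\kappa$ by $\kappa\circ B$, so we may assume that $w=v_1$. The operators $W(v_1/N)$ and $\mu_N(\tilde T_{v_1}^s)$ are then multiplication by $\rme(t_1)$ and by $\rme(sNt_1^2/2)$. The elements of $\HH_{N,\kappa}$ are sums of Dirac masses at points with $Nt_1=x\in\Z+N\kappa(w)/2$, and all these values of $x$ occur. Thus $\mu_N(\tilde T_w^s)$ acts by $\rme(sx^2/2N)$. Taking $N=1$ and $x=\kappa(w)/2$ gives $\nu_\kappa(\tilde T_w^s)=\rme(s\kappa(w)/8)$, and~\eqref{eigen} follows. If $N$ is even, then $x$ is an integer and $\rme(x^2/2)=\rme(x/N)^{N/2}$, which proves~\eqref{half}.
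\end{proof}

\begin{lemma}\label{kernel}
The representation $U_{N,\kappa}$ is trivial on $\Gamma(4N)$ and is unitary. If $N$ is even and $U_{N,\kappa}(A)$ is a scalar, this scalar is $1$ when $4\mid N$ and $\pm1$ when $N\equiv2\bmod4$.
\end{lemma}

\begin{proof}
If we add a degree of freedom and extend $\kappa$, the operator assigned to $A\oplus1$ is $U_{N,\kappa}(A)\otimes1$. We may therefore assume that $g\ge2$, so that Mennicke's theorem (A5) applies.

For $x\in\Z+N\kappa(w)/2$ we have $2x^2\equiv N\kappa(w)/2\bmod1$. By~\eqref{eigen}, $U_{N,\kappa}(T_w^{4N})=1$ for every primitive $w$, and so $U_{N,\kappa}$ is trivial on $\Gamma(4N)$. It follows that $|\det U_{N,\kappa}|=1$. Since each $U_{N,\kappa}(A)$ is a multiple of a unitary operator, it is unitary.

Now let $N$ be even, and put $Y(z)=\rme(-N\kappa(z)/8)W(z/2)$ for $z\in\Lambda$. By~\eqref{weyl},
\[
Y(z)Y(z')=\rme(-Nj/8)\,Y(z+z'),\qquad j=\kappa(z)+\kappa(z')-\kappa(z+z')+\omega_1(z,z'),
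\]
and $j$ is even. Hence the operators $Y(z)$ form a group if $4\mid N$, and the operators $\pm Y(z)$ form a group if $N\equiv2\bmod4$. By~\eqref{half} and (A5), this group contains the image of $\Gamma(N)$.

Suppose that $U_{N,\kappa}(A)$ is a scalar. Then $W(A\xi)=W(\xi)$ on $\HH_{N,\kappa}$ for all $\xi\in\Lambda^\#=\Lambda/N$, which forces $A\in\Gamma(N)$. So $U_{N,\kappa}(A)$ lies in the above group. But $Y(z)$ is a scalar only if $z\in2\Lambda$, and in that case $Y(z)=1$.
\end{proof}

\begin{lemma}\label{scalar}
Let $A\in\Gamma_\theta$. If $A\in\Gamma(2N)$, or if $N$ is odd and $A\in\Gamma(N)$, the propagators of $A$ on $\HH_N$ are scalars.
\end{lemma}

\begin{proof}
For $m\in\Lambda$ write $Am=m+Nk$ with $k\in\Lambda$. By~\eqref{weyl}, on $\HH_N$,
\[
W(Am/N)=(-1)^{\omega_1(m,k)+N\kappa_0(k)}\,W(m/N).
\]
In the first case $k\in2\Lambda$, so the exponent is even. In the second it is congruent modulo $2$ to $\kappa_0(Am)-\kappa_0(m)=0$. In both cases the identity operator satisfies~\eqref{egorov}.
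\end{proof}

We can now prove theorem~\ref{th2}(ii).

\subsection{The modulus $M(N)$ is sufficient}

For even $N$, lemmas~\ref{kernel} and~\ref{scalar} show that $U_N$ is trivial on $\Gamma(M(N))$ and that it takes no scalar values other than those stated. If $N\equiv2\bmod4$, the value $-1$ is attained at $T_w^{2N}$ with $w=u_1+v_1$, by~\eqref{eigen}.

For odd $N$ we use a known determinant argument (see appendix~A of~\cite{FP20}). The operator $U_N(-1)$ is $\Phi(Q)\mapsto\Phi(-Q)$, and it commutes with every $U_N(A)$. Let $U^\pm(A)$ be the restrictions of $U_N(A)$ to its two eigenspaces, whose dimensions are $(N^g\pm1)/2$. The propagators
\[
U_N(A)\,\frac{\det U^-(A)}{\det U^+(A)}
\]
are multiplicative, and they equal $1$ whenever $U_N(A)$ is a scalar. By lemma~\ref{scalar} they depend only on $A$ modulo $N$.

\subsection{The modulus $M(N)$ is necessary}\label{lower}

Suppose that some multiplicative propagators on $\Gamma_\theta$ depend only on $A$ modulo $M$. Let $w=u_1+v_1$, so that $\kappa_0(w)=1$. The matrix $T_w^M$ belongs to $\Gamma_\theta\cap\Gamma(M)$, so its propagator is a scalar. By~\eqref{eigen}, $\rme(Mx^2/2N)$ is constant on $\Z+N/2$. If $N$ is odd, the values $x=1/2$ and $x=3/2$ give $N\mid M$. If $N$ is even, the values $x=0$ and $x=1$ give $2N\mid M$.

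It remains to exclude $M=2Nj$ with $j$ odd when $N\equiv2\bmod4$. The matrices
\[
A=T_{u_1}^{Nj},\qquad B=T_{v_1}^{Nj}
\]
belong to $\Gamma_\theta$. They commute modulo $N^2j^2$, hence modulo $M$, so their propagators would have to commute. By~\eqref{half}, these propagators are multiples of $W(ju_1/2)$ and $W(jv_1/2)$. By~\eqref{weyl}, their commutator is $\rme(-Nj^2/4)=-1$. This contradiction completes the proof of theorem~\ref{th2}. The case $j=1$ provides the anticommuting pair of corollary~\ref{cor}.

\section{General symplectic forms}\label{general}

We return to the form~\eqref{omega} and prove theorem~\ref{th1}. By lemma~\ref{crit}, we must show that $\Gamma_\bN$ is split exactly when~\eqref{gap} holds. Let $P_i=\Z u_i+\Z v_i$.

\subsection{The condition is necessary}

If~\eqref{gap} fails, there are indices $i\ne j$ with $k_i\ge1$ and $k_i-k_j\in\{0,1\}$. Put $\rho=N_i/\gcd(N_i,N_j)$. We apply lemma~\ref{obstr} with
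\[
u=u_i,\qquad v=v_i,\qquad w=\rho u_j,\qquad w'=\rho v_j,\qquad n=N_i.
\]
The function $\chi_0$ equals $1$ on these four vectors, and $N_i\mid\rho N_j$, so (a) holds. Condition (b) is clear. The integer $s=\rho^2N_j/N_i$ has $2$-adic valuation $k_i-k_j\le1$, which gives (c). Thus $\Gamma_\bN$ is not split.

\subsection{The condition is sufficient}

Assume~\eqref{gap}. We shall construct a representation of $\tilde\Gamma_\bN$ of odd dimension in which $\epsilon$ acts as $-1$. Its determinant will be a genuine character.

\medskip\noindent
\emph{Step 1: an invariant lattice.} Write $k_i=2h_i+\eta_i$ with $\eta_i\in\{0,1\}$, and set
\[
L_0=\bigoplus_{\eta_i=0}2^{-h_i}P_i,\qquad L_1=\bigoplus_{\eta_i=1}2^{-h_i}P_i,\qquad L=L_0\oplus L_1.
\]
The basis $u_i'=2^{-h_i}u_i$, $v_i'=2^{-h_i}v_i$ of $L$ satisfies $\omega(u_i',v_i')=2^{\eta_i}n_i$.

Let $A\in\Gamma_\bN$, and consider its $2\times2$ block that maps $P_j$ to $P_i$. For $z\in P_j$ and $z'\in P_i$ we have $\omega(Az,z')=\omega(z,A^{-1}z')\in N_j\Z$. Hence the entries of this block are divisible by $2^{\max(0,k_j-k_i)}$. In the new basis they are multiplied by $2^{h_i-h_j}$, so they are integers divisible by $2^{e_{ij}}$, where
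\[
e_{ij}=h_i-h_j+\max(0,k_j-k_i)=\tfrac12\bigl(|k_i-k_j|+\eta_j-\eta_i\bigr)\ge0.
\]
Thus $\Gamma_\bN$ preserves $L$. By~\eqref{gap}, $e_{ij}\ge1$ whenever $k_i\ne k_j$, and $e_{ij}\ge2$ if $\eta_i=0$ and $\eta_j=1$. With respect to $L_0\oplus L_1$ we therefore have
\begin{equation}\label{blocks}
A=\begin{pmatrix}A_{00}&A_{01}\\A_{10}&A_{11}\end{pmatrix},\qquad A_{01}\equiv0\bmod4,\qquad A_{10}\equiv0\bmod2.
\end{equation}

\medskip\noindent
\emph{Step 2: an invariant periodicity condition.} For $z=\sum(x_iu_i'+y_iv_i')\in L$ put
\[
\lambda(z)=\sum_{k_i=0}x_iy_i+\sum_{k_i>0}(x_i^2+x_iy_i+y_i^2)\bmod2.
\]
The polar form of $\lambda$ is $\omega\bmod2$ on $L_0$, and $\omega/2\bmod2$ on $L_1$. By step~1, the action of $A$ on $L/2L$ is block diagonal, with one invertible block for each value of $k_i$. The block with $k_i=0$ preserves the first sum, because $A$ preserves $\chi_0$ and $u_i'=u_i$, $v_i'=v_i$ for these indices. By~\eqref{gap}, every other block acts on a single plane. It preserves $x^2+xy+y^2$, which equals $1$ at all three nonzero vectors modulo $2$. Hence $A_{00}$ preserves $\lambda|_{L_0}$ and $A_{11}$ preserves $\lambda|_{L_1}$.

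It follows that
\[
\chi'(z_0+z_1)=(-1)^{\lambda(z_0)},\qquad z_0\in L_0,\quad z_1\in L_1,
\]
is a periodicity condition on $L$, and that it is invariant under $\Gamma_\bN$. So $\mu(\tilde\Gamma_\bN)$ preserves $\HH'=\HH(L,\chi')$. This space has dimension $2^ln_1\cdots n_g$, where $2l$ is the rank of $L_1$. If $l=0$, it is the required representation. From now on we assume that $l\ge1$.

\medskip\noindent
\emph{Step 3: a proper representation of dimension $2^l$.} We identify $L_1/8L_1$ with $(\Z/8\Z)^{2l}$ by means of the basis $u_i'$, $n_iv_i'$. Since $n_i^2\equiv1\bmod8$, the form $\omega/2$ becomes $\omega_1$ modulo $8$. The function $\lambda|_{L_1}$ becomes a quadratic form $\kappa$ on $\Z^{2l}$. By~\eqref{blocks}, for $A,B\in\Gamma_\bN$ and $z,z'\in L_1$,
\begin{gather*}
(AB)_{11}=A_{11}B_{11}+A_{10}B_{01}\equiv A_{11}B_{11}\bmod8,\\
\omega(A_{11}z,A_{11}z')=\omega(z,z')-\omega(A_{01}z,A_{01}z')\equiv\omega(z,z')\bmod16.
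\end{gather*}
Thus $A\mapsto A_{11}\bmod8$ is a homomorphism from $\Gamma_\bN$ to $\Sp(2l,\Z/8\Z)$. By (A4) we can lift $A_{11}\bmod8$ to a matrix $\hat A\in\Sp(2l,\Z)$, and by step~2 this matrix lies in $\Gamma_\kappa$. Lemma~\ref{kernel} with $N=2$ says that $U_{2,\kappa}$ is trivial on $\Gamma(8)$. Therefore
\[
R(A)=U_{2,\kappa}(\hat A)
\]
is independent of the lift, and it defines a proper representation of $\Gamma_\bN$ on the $2^l$-dimensional space $\HH_{2,\kappa}$.

\medskip\noindent
\emph{Step 4: removing this factor.} For $z\in L_1$ we have $z/2\in L^\#$. Let $X(z)$ be the restriction of $W(z/2)$ to $\HH'$. Then
\begin{equation}\label{pauli}
X(z)X(z')=\rme(-\omega(z,z')/8)\,X(z+z'),\qquad X(2z)=1.
\end{equation}
Since $\omega$ is even on $L_1$, the operator $X(z)$ depends only on $z$ modulo $4L_1$.

Let $X_0(z)$, for $z\in\Z^{2l}$, be the operator $W(z/2)$ on $\HH_{2,\kappa}$, formed with the standard form $2\omega_1$. Under the identification of step~3, the $X_0(z)$ obey the same relations~\eqref{pauli}. As $z$ runs over representatives modulo $2$, they form a basis of $\operatorname{End}\HH_{2,\kappa}$, and~\eqref{pauli} determines the multiplication table of this basis. Hence $X_0(z)\mapsto X(z)$ extends to a unital homomorphism from this full matrix algebra into $\operatorname{End}\HH'$. We may therefore write
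\[
\HH'=\HH_{2,\kappa}\otimes\mathcal{K},\qquad X(z)=X_0(z)\otimes1,\qquad\dim\mathcal{K}=n_1\cdots n_g.
\]

Let $A\in\Gamma_\bN$ and $z\in L_1$. By~\eqref{blocks}, the vector $A_{01}z/2$ lies in $2L_0$. It is orthogonal to $L_1$, and $\chi'$ equals $1$ on it. So on $\HH'$ we have
\[
\mu(\tA)X(z)\mu(\tA)^{-1}=W(A_{11}z/2)\,W(A_{01}z/2)=X(A_{11}z).
\]
By~\eqref{egorov}, conjugation by $R(A)\otimes1$ has the same effect on $X(z)$. Thus $(R(A)\otimes1)^{-1}\mu(\tA)$ commutes with $\operatorname{End}\HH_{2,\kappa}\otimes1$, and
\[
\mu(\tA)|_{\HH'}=R(A)\otimes\sigma(\tA)
\]
for a unique operator $\sigma(\tA)$ on $\mathcal{K}$. Since $\mu$ and $R$ are representations, so is $\sigma$, and $\sigma(\epsilon)=-1$. The dimension of $\mathcal{K}$ is odd, so $\det\sigma$ is a genuine character. This proves theorem~\ref{th1}.

\section{Other periodicity conditions and other groups}\label{other}

In this section $\omega=N\omega_1$ again.

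\subsection{Proof of theorem~\ref{th3}}

Write $\chi=\chi_\varphi$ and $\Gamma=\Gamma(\Lambda,\chi)$. If $N$ is odd, $\chi$ is also a periodicity condition for $\omega_1$. The Hilbert space for $\omega_1$ is a line, on which $\tilde\Gamma$ acts by a genuine character. Lemma~\ref{crit} gives the first assertion.

Let $N$ be even, so that $\chi$ is a character of order $D$. We can write $\chi(m)=\rme(j\,\omega_1(y,m)/D)$ with $y\in\Lambda$ primitive and $\gcd(j,D)=1$. After a change of symplectic basis we have $y=u_1$. Then $\chi(v_1)=\rme(j/D)$, and $\chi=1$ on the other basis vectors. There are four cases.

If $g=1$, then $\Gamma\subset\mathrm{SL}(2,\Z)=\Gamma_{(N)}$, which is split by theorem~\ref{th1}.

If $g=2$ and $4\mid D$, we note that $\Gamma$ preserves the lattice $\ker\chi$, which has the basis $u_1,Dv_1,u_2,v_2$. In this basis $\omega$ has the shape~\eqref{omega} with $\bN=(DN,N)$. Both entries are even, so $\Gamma_{(DN,N)}$ is the whole symplectic group of this lattice, and it contains $\Gamma$. It is split by theorem~\ref{th1}.

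If $g=2$ and $4\nmid D$, lemma~\ref{obstr} applies to $(u,v,w,w')=(u_2,v_2,u_1,Dv_1)$, with $s=D$. So $\Gamma$ is not split.

If $g\ge3$, lemma~\ref{obstr} applies to $(u,v,w,w')=(u_3,v_3,u_2,v_2)$, with $s=1$. Again $\Gamma$ is not split.

\subsection{Proof of theorem~\ref{th4}}

The groups $\Gamma_\kappa$ are split by section~\ref{choice}. For $g=1$ there is nothing more to prove, because $\mathrm{SL}(2,\Z)$ preserves the quadratic form $q^2+qp+p^2\bmod2$.

Let $g\ge2$, and let $\nu$ be a genuine character of $\tilde\Gamma$. For primitive $w$ put $\vartheta(w)=\nu(\tilde T_w^2)$. Since $\tA\tilde T_w^2\tA^{-1}=\tilde T_{Aw}^2$, the function $\vartheta$ is invariant under $\Gamma$. By (A4) it therefore depends only on $w$ modulo $2$. Define $\beta$ on $\Lambda/2\Lambda$ by $\beta(0)=1$ and $\beta(w)=\vartheta(w)^2$ otherwise. We claim that
\begin{equation}\label{quad}
\beta(w+w')=(-1)^{\omega_1(w,w')}\beta(w)\beta(w').
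\end{equation}
This is trivial if one of the two classes is zero. Two distinct nonzero classes are represented, by (A4), either by $(Bu_1,Bu_2)$ or by $(Bu_1,Bv_1)$, for some $B\in\Sp(2g,\Z)$.

In the first case $\omega_1(w,w')=0$. The generators of the groups $\tilde T_y^s$, for $y$ in the span of $w$ and $w'$, commute with each other and depend quadratically on $y$. Hence
\[
\tilde T_{w+w'}^2\,\tilde T_{w-w'}^2=\tilde T_w^4\,\tilde T_{w'}^4.
\]
Since $w+w'\equiv w-w'\bmod2$, applying $\nu$ gives~\eqref{quad}. The same identity for the pair $(w,w+w')$ gives $\beta(w')=\beta(w)^2\beta(w')$. Every nonzero class $w$ has such a partner $w'$, so $\beta=\pm1$. This also proves~\eqref{quad} when the two classes coincide.

In the second case $\omega_1(w,w')=1$, and in the basis $w,w'$ of their span
\[
T_w^2\,T_{w'}^2\,T_{w-w'}^2=\begin{pmatrix}1&-2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}\begin{pmatrix}-1&-2\\2&3\end{pmatrix}=\begin{pmatrix}-1&0\\0&-1\end{pmatrix}.
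\]
This product fixes the orthogonal complement of the span, so by (A2) the square of its lift is $\epsilon$. Thus $\beta(w)\beta(w')\beta(w+w')=-1$, which is~\eqref{quad}.

We conclude that $\beta=(-1)^\kappa$ for a quadratic form $\kappa$. Since $\beta$ is invariant under $\Gamma$, we have $\Gamma\subset\Gamma_\kappa$, and the proof is complete.

\appendix

\section{Some properties of the symplectic and metaplectic groups}\label{appA}

For (A1)--(A3) see~\cite{Fol89,LV80,Rao93}.

\begin{enumerate}
\item[(A1)] $\Mp(V)$ is the connected double cover of $\Sp(V)$. Its representation $\mu$ acts continuously on Schwartz functions and on tempered distributions, with
\[
\mu(\epsilon)=-1,\qquad\mu(\tA)W(z)\mu(\tA)^{-1}=W(Az).
\]
It is compatible with orthogonal direct sums and tensor products. For the standard form, $\mu_N(\tilde T_{v_1}^s)$ is multiplication by $\rme(sNt_1^2/2)$.

\item[(A2)] A full rotation of a symplectic plane, extended by the identity on its orthogonal complement, generates the fundamental group of $\Sp(V)$. Hence either lift of a quarter turn has fourth power $\epsilon$, and either lift of a half turn has square $\epsilon$.

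\item[(A3)] The Schwartz kernel of $\mu_1(\tA)$ is a nonzero constant times $\rme(S_A(t,x))$ times Lebesgue measure on the space of admissible pairs. This is~\eqref{ker} for $N=1$. The general case follows from it, because $\mu_N$ is the conjugate of $\mu_1$ by the dilation $\psi(t)\mapsto\psi(\sqrt N\,t)$.

\item[(A4)] $\Sp(2g,\Z)$ acts transitively on primitive vectors, and it maps onto $\Sp(2g,\Z/M\Z)$ for every $M$~\cite{NS64}. By Witt's theorem, $\Sp(2g,\Z/2\Z)$ is transitive on ordered pairs of distinct nonzero vectors with a given symplectic product. Also, $\Gamma(2)$ is transitive on the primitive vectors in a given class modulo $2$. To see this it is enough to treat the class of $u_1$. If $Bu_1\equiv u_1\bmod2$, then $B\bmod2$ is a product of transvections along vectors orthogonal to $u_1$. So $B$ is congruent to some $B'\in\Sp(2g,\Z)$ that fixes $u_1$, and $BB'^{-1}\in\Gamma(2)$ sends $u_1$ to $Bu_1$.

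\item[(A5)] (Mennicke~\cite[\S10]{Men65}.) If $g\ge2$ and $M\ge2$, the group $\Gamma(M)$ is generated by the matrices $T_w^M$ with $w$ primitive.
\end{enumerate}

\section{Quantum mechanics on the $2g$-torus}\label{appB}

The following facts are standard; see~\cite{HB80,BD96}. The operator $W(v_i)$ is multiplication by $\rme(N_it_i)$. So the elements of $\HH(\Lambda,\chi)$ are sums of Dirac masses on a translate of the lattice $\prod_iN_i^{-1}\Z$. The conditions $W(u_i)\psi=\chi(u_i)\psi$ determine all the coefficients from those in a unit cube. This gives the dimension $N_1\cdots N_g$, and we give these coefficients the usual inner product. For the standard form and $\varphi=0$,
\[
\psi=\sum_{Q\in\Z^g}\Phi(Q)\,\delta_{Q/N},
\]
where $\Phi$ is periodic modulo $N$.

Up to phases, the operators $W(\xi)$ with $\xi\in\Lambda^\#$ are tensor products of clock and shift matrices. They are unitary, and two of them are proportional exactly when their arguments agree modulo $\Lambda$. As $\xi$ runs over representatives of $\Lambda^\#/\Lambda$, they form a basis of $\operatorname{End}\HH(\Lambda,\chi)$. By Schur's lemma, an invertible solution of~\eqref{egorov} is unique up to a scalar and is a multiple of a unitary operator. Taking $\xi\in\Lambda$ in~\eqref{egorov} shows that a solution can exist only if $\chi\circ A=\chi$. In that case $\mu(\tA)$ provides one, by (A1). After a linear symplectic change of coordinates, all of this applies to any lattice $L$ on which $\omega$ is integral.

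\end{document}
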